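\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=2.4cm]{geometry}
\usepackage{amssymb,mathtools,enumitem,algorithm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\Sch}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
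\DeclareMathOperator{\GL}{GL}

\title{An asymptotically sharp bound on the rank of spaces of minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for fixed $k$ and $n\to\infty$, the simultaneous Waring rank of the $k\times k$ minors of a generic $m\times n$ matrix is asymptotic to their number, and that the exterior product of $k$ vectors of $\CC^n$ has tensor rank asymptotic to $\binom nk$. The upper bounds coming from the known decompositions of the determinant are larger by a factor that grows superexponentially in $k$. Both results are cases of one theorem: for a large class of notions of rank, the rank of a torus-invariant subspace of a polynomial representation of $\GL_n$ of degree $D$ exceeds its dimension by $O(n^{D-1/65})$. The proof is constructive.
\end{abstract}
\maketitle

\section{Introduction}

The simultaneous Waring problem asks for the least number of powers of linear forms whose span contains a given space $E$ of forms. It goes back to Terracini \cite{Ter15}. With decomposable tensors in place of powers it becomes the problem of tensor rank, because the rank of a multilinear map equals the rank of the space spanned by its coordinates; see \cite{BL13}. In both settings $\dim E$ is a lower bound, and for the spaces that come from invariant theory it is natural to ask how far the rank is from this bound.

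The basic example is the space $E_{m,n,k}$ spanned by the $k\times k$ minors of a generic $m\times n$ matrix. Lower bounds for its rank, and for the ranks of related spaces, were studied by Teitler \cite{Tei14} and by Derksen and Teitler \cite{DT15}. Decomposing the minors one at a time gives
\begin{equation}\label{eq:gap}
\binom mk\binom nk\leq \rk(E_{m,n,k})\leq w_k\binom mk\binom nk,
\end{equation}
where $w_k$ is the Waring rank of the $k\times k$ determinant. In the same way, the exterior product $(\CC^n)^{\times k}\to\Lambda^k\CC^n$ has tensor rank between $\binom nk$ and $r_k\binom nk$, where $r_k$ is the tensor rank of the determinant.

Considerable effort has gone into these two constants. Derksen \cite{Der16} proved $r_3\leq5$, Johns and Teitler \cite{JT22} proved $w_k\leq k\cdot k!$, and Houston, Goucher and Johnston \cite{HGJ24} bounded $r_k$ by the Bell number $B_k$. Recently Ju, Choi and Kim \cite{JCK26} obtained $r_k\leq B_k-2^{k-1}+k+1$, which also bounds $w_k\leq 2^{k-1}r_k$. All these general bounds have size $k^{(1+o(1))k}$. Moreover, flattenings show that $r_k$ and $w_k$ grow at least exponentially, so no better formula for a single determinant can close the gap in \eqref{eq:gap}.

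The same question arises for every equivariant product $\Sch_{\lambda_1}\CC^n\times\dots\times\Sch_{\lambda_k}\CC^n\to\Sch_\nu\CC^n$ of irreducible representations. For the Cartan product, where $\nu=\lambda_1+\dots+\lambda_k$, the rank is $\dim\Sch_\nu\CC^n$, by interpolation on the flag variety. This argument does not apply to the other components, and Wu \cite{Wu24} showed that many such tensors do not even have minimal border rank. To our knowledge, the leading term of the rank as $n\to\infty$ was not known for minors, for exterior products, or for equivariant products in general.

We determine it in all these cases. The notion of rank turns out not to matter, so we fix a natural polynomial map $\varphi\colon P(V)\to Q(V)$ between polynomial functors, such as $\ell\mapsto\ell^k$ or $(v_1,\dots,v_k)\mapsto v_1\otimes\dots\otimes v_k$. We call it a \emph{parametrization of degree $D$} if $P(0)=0$, if $Q$ is homogeneous of degree $D$, and if the image of $\varphi$ spans $Q(V)$; see Definition~\ref{def:param}. We write $\rk_\varphi(E)$ for the least number of values of $\varphi$ whose span contains $E$.

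\begin{theorem}\label{thm:main}
For every parametrization $\varphi\colon P\to Q$ of degree $D$ there is a constant $C$ with the following property. If $n\geq D$ and $E\subseteq Q(\CC^n)$ is a subspace invariant under the diagonal torus of $\GL_n$, then
$$
\dim E\leq\rk_\varphi(E)\leq\dim E+Cn^{D-1/65}.
$$
\end{theorem}

The ambient space has dimension of order $n^D$, so Theorem~\ref{thm:main} is asymptotically sharp for every invariant subspace that fills a fixed proportion of it. In particular, the factor $w_k$ in \eqref{eq:gap} can be replaced by $1+o(1)$.

\begin{corollary}\label{cor:main}
Fix $k\geq1$ and let $n\to\infty$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The $k\times k$ minors of a generic $m\times n$ matrix have simultaneous Waring rank
$$\bigl(1+O(n^{-1/65})\bigr)\binom mk\binom nk,$$
uniformly in $m\geq k$. The same holds for the $k\times k$ subpermanents.
\item The Pfaffians of size $2k$ of a generic skew-symmetric $n\times n$ matrix have simultaneous Waring rank $(1+O(n^{-1/65}))\binom n{2k}$.
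\item For fixed non-empty partitions $\lambda_1,\dots,\lambda_k,\nu$, every non-zero $\GL_n$-equivariant multilinear map $\Sch_{\lambda_1}\CC^n\times\dots\times\Sch_{\lambda_k}\CC^n\to\Sch_\nu\CC^n$ has tensor rank $(1+O(n^{-1/65}))\dim\Sch_\nu\CC^n$. In particular, the exterior product of $k$ vectors has rank $(1+O(n^{-1/65}))\binom nk$.
\end{enumerate}
\end{corollary}

These are bounds on the rank itself, with no limits and no Kronecker powers. An error term is unavoidable, since the exterior product of $k\geq2$ vectors has rank at least $\binom nk+\frac12\binom n{k-1}$ (Proposition~\ref{prop:lower}).

The closest earlier result we know is the theorem of Brockett and Dobkin \cite{BD76} that an $n\times c$ matrix and a $c\times n$ matrix can be multiplied with $n^2+o(n^2)$ multiplications when $c$ is fixed; see also Coppersmith \cite{Cop82}. That statement is the case of Theorem~\ref{thm:main} in which $Q(V)=(\CC^c\otimes V)^{\otimes2}$ and $E$ is spanned by the entries of the product.

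Our proof lets many generators of $E$ share the same terms. We evaluate $\varphi$ on sums of vectors with disjoint supports and correct the cross terms afterwards, as in Pan's trilinear aggregation \cite{Pan80}. All cross terms are confined to a small space by a hypergraph version of a construction of Alon, Moitra and Sudakov \cite{AMS13}. The generators are then placed at the points of a finite plane, and each one is recovered from the lines through its point.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} contains the definitions and two lemmas on weights. In Section~\ref{sec:packing} we arrange almost all weights into large induced matchings. In Section~\ref{sec:bounds} we treat one matching at a time, deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, and collect the construction in Algorithm~\ref{algo}. The error term and the hypotheses are discussed in Section~\ref{sec:remarks}.

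\section{Preliminary notions}\label{sec:prelim}

All vector spaces are complex and finite-dimensional, and $[n]=\{1,\dots,n\}$. A \emph{polynomial functor} is a finite direct sum of Schur functors $\Sch_\lambda$. It is \emph{homogeneous of degree $D$} if all the partitions $\lambda$ have size $D$. Tensor products and compositions of polynomial functors are again polynomial functors. See \cite{FH91,BDES23} for background.

\begin{definition}\label{def:param}
A \emph{parametrization of degree $D\geq1$} consists of polynomial functors $P,Q$ and polynomial maps $\varphi=\varphi_V\colon P(V)\to Q(V)$, one for each $V$, such that:
\begin{enumerate}[label=(\roman*)]
\item $P(0)=0$, and $Q$ is non-zero and homogeneous of degree $D$;
\item $\varphi_W\circ P(g)=Q(g)\circ\varphi_V$ for every linear map $g\colon V\to W$;
\item the image of $\varphi_V$ spans $Q(V)$ for every $V$.
\end{enumerate}
The elements of the image are called \emph{simple}. The \emph{rank} $\rk_\varphi(E)$ of a subspace $E\subseteq Q(V)$ is the least number of simple elements whose span contains $E$.
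\end{definition}

Let $P_1,\dots,P_k$ be non-zero homogeneous polynomial functors of positive degrees. The usual notions of rank arise as follows.
\begin{itemize}
\item The map $P_1\to\Sym^dP_1$, $\ell\mapsto\ell^d$, gives the \emph{simultaneous Waring rank}.
\item The map $\bigoplus_iP_i\to\bigotimes_iP_i$, $(v_i)\mapsto v_1\otimes\dots\otimes v_k$, gives the \emph{tensor rank}.
\item The map $(v_i)\mapsto v_1^{d_1}\otimes\dots\otimes v_k^{d_k}$ gives the \emph{partially symmetric rank}.
\item The maps $(v_i)\mapsto v_1\cdots v_k$ and $(v_i)\mapsto v_1\wedge\dots\wedge v_k$, defined on $P_1^{\oplus k}$, give the \emph{Chow rank} and the \emph{skew-symmetric rank}.
\end{itemize}
From now on we fix a parametrization of degree $D$ and an integer $n\geq D$.

\begin{notation}
For $U\subseteq[n]$, let $\CC^U\subseteq\CC^n$ be the coordinate subspace and let $\pi_U\colon\CC^n\to\CC^n$ be the coordinate projection onto it. We identify $P(\CC^U)$ and $Q(\CC^U)$ with the images of $P(\pi_U)$ and $Q(\pi_U)$. By (ii), $\varphi$ maps the first space into the second.

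The weights of the diagonal torus on $Q(\CC^n)$ are vectors of $\NN^n$ whose entries add up to $D$, and $Q(\CC^U)$ is the sum of the weight spaces with support contained in $U$. If $I\subseteq[n]$ has $D$ elements, the only weight with support $I$ is the indicator vector of $I$. We denote its weight space by $Q_I$, and the component of $f\in Q(\CC^n)$ in $Q_I$ by $[f]_I$. The positive integers
$$\mu=\dim Q_I,\qquad \kappa=\dim Q(\CC^I)$$
do not depend on $I$ or $n$.
\end{notation}

We first handle a single weight, ignoring all the others.

\begin{lemma}\label{lem:local}
Let $I\subseteq[n]$ have $D$ elements. Every $f\in Q_I$ can be written as $f=\sum_{j=1}^\mu[\varphi(v_j)]_I$ with $v_1,\dots,v_\mu\in P(\CC^I)$.
\end{lemma}
\begin{proof}
By (iii), the set $S=\{[\varphi(v)]_I\mid v\in P(\CC^I)\}$ spans $Q_I$, so it contains a basis. It remains to see that $S$ is closed under multiplication by scalars. Given $c\in\CC$, let $g$ be the diagonal map that multiplies one coordinate in $I$ by $c$ and fixes the others. Then $[\varphi(P(g)v)]_I=[Q(g)\varphi(v)]_I=c\,[\varphi(v)]_I$.
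\end{proof}

Next we observe that one simple element can serve many disjoint sets at once.

\begin{lemma}\label{lem:sum}
Let $\cN$ be a family of pairwise disjoint $D$-subsets of $[n]$, and let $v_J\in P(\CC^J)$ for $J\in\cN$. Then
$$\Bigl[\varphi\Bigl(\sum_{J\in\cN}v_J\Bigr)\Bigr]_I=[\varphi(v_I)]_I\qquad\text{for every }I\in\cN.$$
\end{lemma}
\begin{proof}
If $J\neq I$, then $\pi_I\pi_J$ factors through the zero space. Since $P(0)=0$, this gives $P(\pi_I)v_J=P(\pi_I\pi_J)v_J=0$. Hence $Q(\pi_I)\varphi(\sum_Jv_J)=\varphi(v_I)$ by (ii). The map $Q(\pi_I)$ does not change the component in $Q_I$.
\end{proof}

We shall follow the exterior product of three vectors through the construction.

\begin{example}\label{ex:one}
Let $\varphi(v_1,\dots,v_k)=v_1\otimes\dots\otimes v_k$ and $E=\Lambda^k\CC^n$. For $k=2$ and $I=\{i,j\}$ we have
$$[(e_i+e_j)\otimes(e_j-e_i)]_I=e_i\otimes e_j-e_j\otimes e_i.$$
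Thus one simple element for each pair, together with the $n$ tensors $e_i\otimes e_i$, is enough.

For $k=3$ this approach fails. If $v_a=\sum_bc_{ab}e_b$, then $[v_1\otimes v_2\otimes v_3]_{\{1,2,3\}}$ is the determinant tensor exactly when $c_{1\sigma(1)}c_{2\sigma(2)}c_{3\sigma(3)}=\sgn\sigma$ for all $\sigma$. The three even permutations then give $\prod_{a,b\leq3}c_{ab}=1$, while the three odd ones give $\prod_{a,b\leq3}c_{ab}=-1$. This is the classical obstruction in P\'olya's permanent problem. To reach one term per generator on average, different generators have to share terms.
\end{example}

\section{Packing the weights}\label{sec:packing}

The simple element in Lemma~\ref{lem:sum} also has components whose supports meet several members of $\cN$. We want all these supports to lie in one small family, common to all the $\cN$ that we use.

\begin{definition}
Let $\cG$ be a family of $D$-subsets of $[n]$. A subfamily $\cM\subseteq\cG$ is an \emph{induced matching} of $\cG$ if its members are pairwise disjoint and their union contains no other member of $\cG$.
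\end{definition}

Every subfamily of an induced matching is an induced matching. Alon, Moitra and Sudakov \cite{AMS13} constructed nearly complete graphs that split into large induced matchings. The next lemma is their construction from error-correcting codes, which we prove with the parameters that we need.

Let $h\geq1$, $t=3^h$ and $\Omega=[81]^{8h}$, so that $|\Omega|=t^{32}$. A pair of words $(x,y)\in\Omega^2$ is \emph{far} if $x_i=y_i$ for fewer than $h$ positions $i$. The group $\FF_2^{8h}$ acts on $\Omega^2$: the element $s$ exchanges $x_i$ and $y_i$ at every position with $s_i=1$. We denote the resulting pair by $(x^s,y^s)$. The action preserves far pairs.

\begin{lemma}\label{lem:code}
At most $|\Omega|^2/t$ pairs are not far. Moreover, there is a subgroup $\cC\subseteq\FF_2^{8h}$ with $|\cC|\geq t^2$ such that, for every far pair $(x,y)$ and all distinct $s,s'\in\cC$,
\begin{enumerate}[label=\textup{(\arabic*)}]
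\item $x^s\neq x^{s'}$;
\item the pair $(x^s,y^{s'})$ is not far.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the estimate $\sum_{i\leq h}\binom{8h}i\leq(8e)^h\leq22^h$. The proportion of pairs that agree in at least $h$ positions is at most $\binom{8h}h81^{-h}\leq(22/81)^h\leq1/t$.

Let $\cC$ be maximal among the subgroups whose non-zero elements have Hamming weight at least $h$. Every vector is at distance less than $h$ from $\cC$, since otherwise it could be adjoined to $\cC$. Therefore $|\cC|\geq2^{8h}/22^h\geq9^h=t^2$.

Distinct $s,s'\in\cC$ differ in at least $h$ positions. At each such position $i$ we have
$$x^s_i=y^{s'}_i\qquad\text{and}\qquad\{x^s_i,x^{s'}_i\}=\{x_i,y_i\}.$$
The first equality proves (2). Since $(x,y)$ is far, $x_i\neq y_i$ for at least one of these positions, and so the second equality proves (1).
\end{proof}

To pass from pairs to $D$-sets, we arrange $D$ pairs in a cycle and move them all by the same element of $\cC$.

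\begin{proposition}\label{prop:packing}
Let $t=3^h$ with $h\geq1$, and assume $n\geq t^{65}$. There are an integer $N\geq t^2$ and a family $\cG$ of $D$-subsets of $[n]$ such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item at most $(D+2)n^D/t$ of the $D$-subsets of $[n]$ are not in $\cG$;
\item $\cG$ can be partitioned into induced matchings with $N$ members each.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $b=\lfloor n/t^{64}\rfloor$ and identify $Y=[b]\times\Omega\times\Omega$ with a subset of $[n]$. We call the first coordinate of an element of $Y$ its \emph{label}. Each label is carried by $t^{64}\leq n/t$ elements, and fewer than $t^{64}$ elements of $[n]$ lie outside $Y$. Let $\cG$ consist of the sets
\begin{equation}\label{eq:good}
I=\{(\beta_1,x_1,y_1),\dots,(\beta_D,x_D,y_D)\}\subseteq Y,\qquad\beta_1<\dots<\beta_D,
\end{equation}
such that $(y_a,x_{a+1})$ is far for every $a\in[D]$. Here $x_a,y_a\in\Omega$, and the index $a$ is read modulo $D$.

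A $D$-set can fail to be in $\cG$ for three reasons. At most $(n/t)n^{D-1}$ sets contain an element outside $Y$. At most $n(n/t)n^{D-2}$ sets contain two elements with the same label. By Lemma~\ref{lem:code}, at most $b^D\cdot D|\Omega|^{2D}/t\leq Dn^D/t$ sets have the form \eqref{eq:good} with some pair $(y_a,x_{a+1})$ not far. This proves (1).

Take $\cC$ from Lemma~\ref{lem:code} and set $N=|\cC|$. Each of the $2D$ words in \eqref{eq:good} occurs in exactly one of the pairs $(y_a,x_{a+1})$. Hence $\cC$ acts on $\cG$ by fixing the labels and acting on these $D$ pairs simultaneously. We write $sI=\{(\beta_a,x_a^s,y_a^s)\mid a\in[D]\}$, and we claim that every orbit is an induced matching with $N$ members.

Let $s\neq s'$. By Lemma~\ref{lem:code}(1), applied to $(y_a,x_{a+1})$, we have $y_a^s\neq y_a^{s'}$ for every $a$. So the elements of $sI$ and $s'I$ with label $\beta_a$ are different, and $sI\cap s'I=\emptyset$.

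Now let $J\in\cG$ be contained in $\bigcup_{s\in\cC}sI$. Its $D$ labels are distinct, so they are $\beta_1,\dots,\beta_D$. Let $s_a\in\cC$ be such that the element of $J$ with label $\beta_a$ belongs to $s_aI$. Since $J\in\cG$, the pair $(y_a^{s_a},x_{a+1}^{s_{a+1}})$ is far, and Lemma~\ref{lem:code}(2) forces $s_a=s_{a+1}$. This holds for all $a$, so $J=s_1I$.
\end{proof}

\begin{notation}
Given a family $\cG$ of $D$-subsets of $[n]$, let $R_\cG\subseteq Q(\CC^n)$ be the sum of all weight spaces other than the $Q_I$ with $I\in\cG$.
\end{notation}

The space $R_\cG$ absorbs all the cross terms, and its rank is small when $\cG$ is nearly complete.

\begin{lemma}\label{lem:residual}
Let $\cG$ be a family of $D$-subsets of $[n]$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\cN$ is an induced matching of $\cG$ and $v_J\in P(\CC^J)$ for $J\in\cN$, then
$$\varphi\Bigl(\sum_{J\in\cN}v_J\Bigr)\equiv\sum_{J\in\cN}[\varphi(v_J)]_J\pmod{R_\cG}.$$
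\item We have $\rk_\varphi(R_\cG)\leq\kappa\bigl(\binom nD-|\cG|+\binom n{D-1}\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $f\in Q(\CC^n)$ is congruent to $\sum_{I\in\cG}[f]_I$ modulo $R_\cG$. The element $f=\varphi(\sum_Jv_J)$ lies in $Q(\CC^U)$, where $U$ is the union of $\cN$. Hence $[f]_I=0$ unless $I\subseteq U$, and for $I\in\cG$ this inclusion means $I\in\cN$. Lemma~\ref{lem:sum} now gives (1).

For (2), take all the $D$-sets outside $\cG$ and, for each $(D-1)$-set, one $D$-set containing it. The support of every weight of $R_\cG$ is contained in one of the chosen sets $I$. So $R_\cG$ is contained in the sum of the corresponding spaces $Q(\CC^I)$, and each of them is spanned by $\kappa$ simple elements.
\end{proof}

\section{Proving the bounds}\label{sec:bounds}

We can now work modulo $R_\cG$ and inside one induced matching. Lemma~\ref{lem:local} alone would use $\mu$ simple elements for each generator. The next proposition reduces this to one, apart from a small number of elements shared by the whole matching.

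\begin{proposition}\label{prop:lines}
Let $N\geq1$, let $\cN$ be an induced matching of $\cG$ with $|\cN|\leq N$, and let $f_I\in Q_I$ for $I\in\cN$. There is a set $S$ of at most $|\cN|+2\mu^2\sqrt N$ simple elements such that $f_I\in\langle S\rangle+R_\cG$ for every $I\in\cN$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:local}, write
$$f_I=\sum_{j=1}^\mu[\varphi(v_{I,j})]_I,\qquad v_{I,j}\in P(\CC^I).$$
By Bertrand's postulate there is a prime $p$ with $\max(\mu,\sqrt N)\leq p\leq2\mu\sqrt N$. Since $p^2\geq|\cN|$, we may identify $\cN$ with a set of points of the plane $\FF_p^2$. Since $p\geq\mu$, the slopes $1,\dots,\mu$ are distinct in $\FF_p$. Let $L_j(I)$ be the line of slope $j$ through $I$.

For each of the $\mu p$ lines $L$ whose slope $j$ is in $[\mu]$, and for each $I\in\cN$, define the simple elements
\begin{equation}\label{eq:terms}
A_L=\varphi\Bigl(\sum_{J\in L\cap\cN}v_{J,j}\Bigr),\qquad
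B_I=\varphi\Bigl(\sum_{j=1}^\mu\ \sum_{\substack{J\in L_j(I)\cap\cN\\ J\neq I}}v_{J,j}\Bigr).
\end{equation}
The lines $L_1(I),\dots,L_\mu(I)$ pairwise meet only at $I$, so every $J$ occurs at most once in the argument of $B_I$. Lemma~\ref{lem:residual}(1) therefore applies to both kinds of elements, and modulo $R_\cG$ we obtain
$$
\sum_{j=1}^\mu A_{L_j(I)}\equiv\sum_{j=1}^\mu\ \sum_{J\in L_j(I)\cap\cN}[\varphi(v_{J,j})]_J,
\qquad
B_I\equiv\sum_{j=1}^\mu\ \sum_{\substack{J\in L_j(I)\cap\cN\\J\neq I}}[\varphi(v_{J,j})]_J.
$$
In the difference only the terms with $J=I$ remain. Hence
\begin{equation}\label{eq:identity}
f_I\equiv A_{L_1(I)}+\dots+A_{L_\mu(I)}-B_I\pmod{R_\cG}.
\end{equation}
The number of elements in \eqref{eq:terms} is at most $|\cN|+\mu p\leq|\cN|+2\mu^2\sqrt N$.
\end{proof}

\begin{example}
We return to $E=\Lambda^3\CC^n$ from Example~\ref{ex:one}, for which $\mu=6$. Number the permutations of three letters as $\sigma_1,\dots,\sigma_6$. For $I=\{i_1<i_2<i_3\}$, the Leibniz formula lets us take
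$$v_{I,j}=\bigl(\sgn(\sigma_j)\,e_{i_{\sigma_j(1)}},\ e_{i_{\sigma_j(2)}},\ e_{i_{\sigma_j(3)}}\bigr).$$
The tensor $A_L$ accounts for the $j$-th Leibniz term of all the triples on $L$ at once. An induced matching with $p^2$ members, where $p\geq7$ is prime, thus needs $p^2+6p$ decomposable tensors modulo $R_\cG$. For $p=101$ this is $10807$ tensors for $10201$ determinants.
\end{example}

Summing over the matchings gives the main theorem, with an explicit constant.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $n\geq D$ and let $E\subseteq Q(\CC^n)$ be invariant under the diagonal torus. Then
$$\dim E\leq\rk_\varphi(E)\leq\dim E+\bigl(6\mu^3+3(D+3)\kappa\bigr)\,n^{D-1/65}.$$
\end{theorem*}
\begin{proof}
The lower bound is clear. If $n<3^{65}$, then
$$\rk_\varphi(E)\leq\dim Q(\CC^n)\leq\kappa\binom nD\leq3\kappa\,n^{D-1/65}.$$
Assume therefore that $n\geq3^{65}$, and let $t$ be the largest power of $3$ with $t^{65}\leq n$. Then $t\geq3$ and $t>n^{1/65}/3$. Take $\cG$, $N$ and the partition of $\cG$ from Proposition~\ref{prop:packing}.

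Since $E$ is invariant under the torus, it is the direct sum of its intersections with the weight spaces. Setting $E_I=E\cap Q_I$, we get
$$E\subseteq R_\cG+\sum_{I\in\cG}E_I,\qquad\sum_{I\in\cG}\dim E_I\leq\dim E.$$
Choose an ordered basis of each $E_I$. For a matching $\cM$ of the partition and for $i\in[\mu]$, let
$$\cN_{\cM,i}=\{I\in\cM\mid\dim E_I\geq i\}.$$
Apply Proposition~\ref{prop:lines} to $\cN_{\cM,i}$, with $f_I$ the $i$-th basis vector of $E_I$. The sizes of the families $\cN_{\cM,i}$ add up to $\sum_{I\in\cG}\dim E_I$, and there are at most $\mu n^D/N$ pairs $(\cM,i)$. Since $\sqrt N\geq t$, we obtain at most
$$\dim E+\frac{\mu n^D}N\cdot2\mu^2\sqrt N\leq\dim E+\frac{2\mu^3n^D}t$$
simple elements which, together with $R_\cG$, span a space containing $E$.

By Lemma~\ref{lem:residual}(2), Proposition~\ref{prop:packing}(1) and the inequality $t\leq n$,
$$\rk_\varphi(R_\cG)\leq\kappa\Bigl(\frac{(D+2)n^D}t+n^{D-1}\Bigr)\leq\frac{(D+3)\kappa\,n^D}t.$$
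Adding the two estimates and using $1/t<3n^{-1/65}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In each case the dimension gives the lower bound.

(1) Take $P(V)=\CC^k\otimes V$, $Q=\Sym^kP$ and $\varphi(\ell)=\ell^k$, so that $D=k$. We view $P(\CC^n)$ as the space of linear forms in the entries of a $k\times n$ matrix, with the torus rescaling the columns. The maximal minors are $\binom nk$ independent weight vectors, and so are the maximal subpermanents. By Theorem~\ref{thm:main}, each of the two spans has rank $\binom nk+O(n^{k-1/65})$. For an $m\times n$ matrix, apply this to each of the $\binom mk$ sets of $k$ rows.

(2) Take $P=\Lambda^2$, $Q=\Sym^kP$ and $\varphi(\ell)=\ell^k$, so that $D=2k$. The Pfaffians are $\binom n{2k}$ independent weight vectors.

(3) Let $V=(\CC^n)^*$. The map is non-zero and its target is irreducible, so its transpose identifies $\Sch_\nu V$ with a subrepresentation $E$ of $\Sch_{\lambda_1}V\otimes\dots\otimes\Sch_{\lambda_k}V$. The rank of the map is the least number of decomposable tensors whose span contains $E$. Apply Theorem~\ref{thm:main} with $P=\bigoplus_i\Sch_{\lambda_i}$, $Q=\bigotimes_i\Sch_{\lambda_i}$ and $D=|\nu|$. The claim follows because, by the hook content formula, $\dim\Sch_\nu\CC^n$ is a polynomial in $n$ of degree $|\nu|$.
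\end{proof}

The simple elements used in the proof are listed in Algorithm~\ref{algo}. No short decomposition of any individual generator is required.

\begin{algorithm}[h]
\caption{A decomposition attaining the upper bound of Theorem~\ref{thm:main}.}\label{algo}
\begin{flushleft}
\textbf{Input:} a parametrization $\varphi$ and a torus-invariant subspace $E\subseteq Q(\CC^n)$, with $n\geq\max(D,3^{65})$.

\textbf{Output:} at most $\dim E+Cn^{D-1/65}$ simple elements whose span contains $E$.
\end{flushleft}
\begin{enumerate}[label=\textit{Step \arabic*.},leftmargin=*]
\item Take the largest $t=3^h$ with $t^{65}\leq n$ and build the code $\cC$ of Lemma~\ref{lem:code} greedily.
\item Form the family $\cG$ of Proposition~\ref{prop:packing} and split it into orbits $\cM$ of $\cC$.
\item For $I\in\cG$, choose a basis of $E\cap Q_I$ and expand its vectors as in Lemma~\ref{lem:local}.
\item For each $\cM$ and each $i\in[\mu]$, output the elements \eqref{eq:terms} attached to $\cN_{\cM,i}$.
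\item Output a basis of simple elements of $Q(\CC^I)$ for each set $I$ chosen in the proof of Lemma~\ref{lem:residual}(2).
\end{enumerate}
\end{algorithm}

\subsection{Further remarks on Theorem~\ref{thm:main}}\label{sec:remarks}

We have not optimized the number $1/65$. The following bound shows that it cannot be replaced by any number larger than $1$.

\begin{proposition}\label{prop:lower}
For $2\leq k\leq n$, the exterior product of $k$ vectors of $\CC^n$ has tensor rank at least $\binom nk+\frac12\binom n{k-1}$.
\end{proposition}
\begin{proof}
Let $V=\CC^n$, and suppose that $\Lambda^kV$ lies in the span $W$ of the non-zero tensors $T_i=v_{i1}\otimes\dots\otimes v_{ik}$, $i\in[r]$. Let $\rho\colon V^{\otimes k}\to\Sym^2V\otimes V^{\otimes(k-2)}$ multiply the first two factors. It vanishes on $\Lambda^kV$, so $s=\dim\rho(W)$ is at most $r-\binom nk$.

The first partial derivatives of $\rho(T_i)$ with respect to its quadratic factor span the space
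$$U_i=\langle v_{i1},v_{i2}\rangle\otimes v_{i3}\otimes\dots\otimes v_{ik},$$
which has dimension at most $2$. Some $s$ of the tensors $\rho(T_i)$ span $\rho(W)$, and differentiation is linear, so $\dim\sum_iU_i\leq2s$. On the other hand, $\sum_iU_i$ contains all the tensors $v_{i2}\otimes\dots\otimes v_{ik}$. Contracting the first factor in the inclusion $\Lambda^kV\subseteq W$ shows that their span contains $\Lambda^{k-1}V$. Hence $2s\geq\binom n{k-1}$.
\end{proof}

\begin{remark}
Invariance under the torus cannot be dropped. Let $q=\dim Q(\CC^n)$ and $u=\dim P(\CC^n)$. The subspaces of dimension $d$ and rank $r$ form a family of dimension at most $ru+d(r-d)$, while the Grassmannian has dimension $d(q-d)$. A general subspace of dimension $d$ therefore has rank at least $dq/(d+u)$. For instance, if $k\geq2$, a general subspace of $(\CC^n)^{\otimes k}$ of dimension $\binom nk$ has tensor rank $(1-o(1))n^k$. This is asymptotically $k!$ times the rank of $\Lambda^k\CC^n$.
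\end{remark}

\begin{remark}
The condition $P(0)=0$ is needed as well. Take $P(V)=\CC^2\oplus(\CC^2\otimes V)$, $Q(V)=\CC^2\otimes\CC^2\otimes V$ and $\varphi(a,w)=a\otimes w$. The invariant subspace $(e_1\otimes e_1+e_2\otimes e_2)\otimes\CC^n$ has dimension $n$. Its rank is $2n$, because the vectors $w$ in any decomposition must span $\CC^2\otimes\CC^n$.
\end{remark}

Finally, the method needs many disjoint supports, and hence $n$ much larger than $D$. It gives no new bound on the ranks $r_k$ and $w_k$ of a single determinant. For the exterior product of $k\geq3$ vectors, we leave open the order of the second term of the rank, which lies between $n^{k-1}$ and $n^{k-1/65}$.

\end{document}
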